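\documentclass[11pt,twoside]{amsart}
\usepackage{amssymb,amsmath}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[The minimum distance of affine cartesian codes]
{The minimum distance of affine cartesian codes by a single induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, over an arbitrary field, of the formula of
L\'opez, Renter\'\i a-M\'arquez and Villarreal for the minimum distance
of an affine cartesian code. The lower bound comes from one induction
whose only algebraic tool is division by a linear polynomial. Neither
the reduction modulo the vanishing ideal nor the integer minimization
used in the earlier short proofs is needed.
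\end{abstract}

\maketitle

\section{Introduction}

Fix a field $K$, finite or not, and a \emph{cartesian product}
$$
X=A_1\times\cdots\times A_n\subset K^n
$$
of non-empty finite sets. We call the numbers $d_i=|A_i|$ the
\emph{sizes} of $X$, and we order the coordinates so that
$d_1\leq\cdots\leq d_n$. Write $S_{\leq d}$ for the space of polynomials
of total degree at most $d$ in $S=K[t_1,\ldots,t_n]$. The \emph{affine
cartesian code} of degree $d$ on $X$ is
$$
C_X(d)=\{(f(P))_{P\in X}\colon f\in S_{\leq d}\}\subset K^{|X|}.
$$
The \emph{weight} $w_X(f)$ of a polynomial $f$ is the number of points of
$X$ at which $f$ is non-zero. The \emph{minimum distance} $\delta_X(d)$ of
the code is the least positive value of $w_X$ on $S_{\leq d}$.

The main theorem of L\'opez, Renter\'\i a-M\'arquez and Villarreal
\cite[Theorem~3.8]{LRV} says that $\delta_X(d)=1$ for
$d\geq\sum_{i=1}^n(d_i-1)$, and that for smaller $d\geq 1$
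\begin{equation}\label{formula}
\delta_X(d)=(d_{k+1}-\ell)\,d_{k+2}\cdots d_n,
\end{equation}
where $d=\sum_{i=1}^k(d_i-1)+\ell$ and $1\leq\ell\leq d_{k+1}-1$. Their
proof is a case analysis of several pages. The purpose of this note is
to prove the same theorem in about one page, quoting no other result.

Several other proofs are known. As explained in \cite[Section~5]{BCPS},
the lower bound in \eqref{formula} is an explicit form of a theorem of
Alon and F\"uredi \cite[Theorem~5]{AF} (see also \cite{BS}), which bounds
a positive weight from below by
\begin{equation}\label{minimum}
\min\Big\{y_1\cdots y_n\colon y_i\in\{1,\ldots,d_i\},\
\sum_{i=1}^n(d_i-y_i)\leq d\Big\}.
\end{equation}
The simplest proofs of \eqref{formula} that we know of are those of Geil
and Thomsen \cite[Proposition~5]{GT}, Carvalho
\cite[Proposition~2.3]{Car}, and Bishnoi, Clark, Potukuchi and Schmitt
\cite{BCPS}. They have three steps. First, $f$ is reduced modulo the
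polynomials $\prod_{\gamma\in A_i}(t_i-\gamma)$. Second, the weight of
the remainder is shown to be at least \eqref{minimum}, either by the
footprint bound of Gr\"obner basis theory or by an induction on leading
coefficients (for the latter see also \cite[Lemma~Q]{Rote}). Third, the
minimum \eqref{minimum} is computed by an exchange argument, as in
\cite[Lemma~2.1]{Car} or \cite[Lemma~2.2]{CFS}.

Our proof has no counterpart of the first and third steps. We prove the
closed formula directly, by cutting $X$ into parallel slices. If $f$
vanishes on a slice, we divide by its equation and discard the slice.
Otherwise we add up the weights on the slices. The point is to cut along
\emph{the first coordinate whose size equals $d_{k+1}$}. With this
choice, discarding a slice preserves both the order of the sizes and the
right-hand side of \eqref{formula}, while adding up the slices requires
only the inequality $\ell d_{k+1}\leq\ell d_{k+2}$.

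The two operations themselves are well known. Dividing by $t_j-a$ and
deleting $a$ from $A_j$ is how Micha\l ek \cite{Mic} proves the
Combinatorial Nullstellensatz, where one non-zero is sought; the
advantage of dividing at the outset is stressed in \cite{Rote}. A similar
pair of cases, with the same induction parameter but without discarding
the slice, gives the bound for $k=0$ in \cite[Lemma~3.3]{LRV}, which
adapts \cite[Lemma~3A, p.~147]{Sch}. Slices and linear factors are also
used in \cite{Led,CN} to describe the words of minimum weight once the
minimum distance is known. What we add is the choice of coordinate that
makes this induction yield \eqref{formula} in every degree.

Section~\ref{bound-section} contains the lower bound
(Proposition~\ref{bound}). In Section~\ref{distance-section} we check
that it is attained (Theorem~\ref{main}). We then specialize to
Reed-Muller codes and tori (Corollary~\ref{equal-sizes}), and obtain the
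value of \eqref{minimum} as a consequence (Corollary~\ref{integers}).
Throughout, an empty sum is $0$, an empty product of numbers is $1$, and
an empty product of sets is a single point.

\section{Non-zeros of polynomials on a cartesian product}
\label{bound-section}

In this section we bound the weight of a polynomial from below. For the
sake of the induction, the values $d_i=1$ and $\ell=0$ are allowed.

\begin{proposition}\label{bound}
Let $X$ be a cartesian product with sizes $1\leq d_1\leq\cdots\leq d_n$,
and let $d=\sum_{i=1}^k(d_i-1)+\ell$, where $k,\ell$ are integers with
$0\leq k\leq n-1$ and $0\leq\ell\leq d_{k+1}-1$. If $f\in S_{\leq d}$ and
$w_X(f)>0$, then
$$
w_X(f)\geq(d_{k+1}-\ell)\,d_{k+2}\cdots d_n.
$$
\end{proposition}

\begin{proof}
We use induction on $n+d$, for all $X$ at once. If $d=0$, then $f$ is a
non-zero constant and $w_X(f)=d_1\cdots d_n$, which suffices. Let
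$d\geq 1$. We may suppose that $\ell\geq 1$: if $\ell=0$, then $k\geq 1$
and $d_k\geq 2$, and the pair $(k-1,d_k-1)$ gives the same $d$ and the
same bound as $(k,0)$.

Let $j$ be the least index with $d_j=d_{k+1}$, and put
$X'=\prod_{i\neq j}A_i$. For $a\in A_j$, let $f_a$ be the polynomial
obtained from $f$ by setting $t_j=a$.

\smallskip
\underline{Case (I)}: $w_{X'}(f_a)=0$ for some $a\in A_j$. Division by
$t_j-a$ gives
$$
f=(t_j-a)g+f_a,\qquad g\in S_{\leq d-1},
$$
so $f$ agrees with $(t_j-a)g$ on $X$. Hence $w_X(f)=w_Y(g)$, where $Y$ is
obtained from $X$ by replacing $A_j$ with $A_j\setminus\{a\}$. The sizes
of $Y$ are positive because $d_j>\ell\geq 1$, and they are non-decreasing
because $j$ is least. If $j\leq k$, the degree $d-1$ is represented on
$Y$ by the same pair $(k,\ell)$, and the bound is unchanged. If $j=k+1$,
it is represented by $(k,\ell-1)$, and the bound is again unchanged,
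since $(d_{k+1}-1)-(\ell-1)=d_{k+1}-\ell$. Thus the induction hypothesis
for $g$ on $Y$ is exactly the desired inequality.

\smallskip
\underline{Case (II)}: $w_{X'}(f_a)>0$ for all $a\in A_j$. Then
$w_X(f)=\sum_{a\in A_j}w_{X'}(f_a)$ is a sum of $d_{k+1}$ positive
integers, which suffices if $k=n-1$. Let $k\leq n-2$. Since
$d_j=d_{k+1}$, the sizes of $X'$ are $d_1,\ldots,d_k,d_{k+2},\ldots,d_n$.
As $\ell<d_{k+1}\leq d_{k+2}$, the induction hypothesis applies to each
$f_a$ on $X'$ with the same $d$, $k$ and $\ell$. Therefore
$$
w_X(f)\geq d_{k+1}(d_{k+2}-\ell)\,d_{k+3}\cdots d_n
\geq(d_{k+1}-\ell)\,d_{k+2}d_{k+3}\cdots d_n,
$$
where the last step is $\ell d_{k+1}\leq\ell d_{k+2}$.
\end{proof}

\begin{example}
Take the sizes $(4,4,5)$ and $d=4$, so that the bound is $15$. In the
table, Case~(I) leads from each column to the next. The last row is the
lower bound obtained if the argument stops at that column, either by
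Case~(II) or because $d=0$.
$$
\begin{array}{c|c|c|c|c|c}
\text{sizes}&(4,4,5)&(3,4,5)&(3,3,5)&(2,3,5)&(1,3,5)\\ \hline
d&4&3&2&1&0\\ \hline
(k,\ell)&(1,1)&(1,1)&(1,0)\to(0,2)&(0,1)&(0,0)\\ \hline
j&1&2&1&1&\\ \hline
\text{weight at least}&16&16&15&20&15
\end{array}
$$
\end{example}

\section{The minimum distance of cartesian codes}\label{distance-section}

It remains to exhibit words of the right weight. For this we use the
usual products of linear factors, as in \cite{LRV}.

\begin{theorem}[{\cite[Theorem~3.8]{LRV}}]\label{main}
Let $K$ be any field, let $X\subset K^n$ be a cartesian product with
sizes $2\leq d_1\leq\cdots\leq d_n$, and let $d\geq 1$. If
$d\geq\sum_{i=1}^n(d_i-1)$, then $\delta_X(d)=1$. Otherwise, writing
$d=\sum_{i=1}^k(d_i-1)+\ell$ with $0\leq k\leq n-1$ and
$1\leq\ell\leq d_{k+1}-1$, one has
$$
\delta_X(d)=(d_{k+1}-\ell)\,d_{k+2}\cdots d_n.
$$
\end{theorem}

\begin{proof}
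Given integers $1\leq y_i\leq d_i$, choose $B_i\subset A_i$ with
$|B_i|=y_i$. The polynomial
\begin{equation}\label{box}
G=\prod_{i=1}^n\ \prod_{\gamma\in A_i\setminus B_i}(t_i-\gamma)
\end{equation}
has degree $\sum_{i=1}^n(d_i-y_i)$, and its non-zeros in $X$ form the set
$B_1\times\cdots\times B_n$. So $w_X(G)=y_1\cdots y_n$.

Taking every $y_i=1$ gives weight $1$ in degree $\sum_{i=1}^n(d_i-1)$,
which proves the first assertion. Taking
\begin{equation}\label{extremal}
(y_1,\ldots,y_n)=(1,\ldots,1,\,d_{k+1}-\ell,\,d_{k+2},\ldots,d_n)
\end{equation}
gives weight $(d_{k+1}-\ell)d_{k+2}\cdots d_n$ in degree $d$. By
Proposition~\ref{bound}, no smaller positive weight occurs in
$S_{\leq d}$.
\end{proof}

When all the factors of $X$ coincide, the formula takes a familiar form.

\begin{corollary}\label{equal-sizes}
Let $X=A^n$, where $A\subset K$ has $m\geq 2$ elements. If
$d=k(m-1)+\ell<n(m-1)$, with $k\geq 0$ and $1\leq\ell\leq m-1$, then
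$\delta_X(d)=(m-\ell)m^{n-k-1}$.
\end{corollary}

\begin{proof}
Put $d_1=\cdots=d_n=m$ in Theorem~\ref{main}.
\end{proof}

For $A=\mathbb{F}_q$ this is the minimum distance of the generalized
Reed-Muller codes (\cite[Theorem~5]{KLP}, \cite[Theorem~2.6.2]{DGM}). For
$A=\mathbb{F}_q\setminus\{0\}$, $q>2$, it is the formula of
\cite[Theorem~3.5]{SVV} for codes on a projective torus.

Finally, the minimization on which the earlier short proofs depend can
be read off from Proposition~\ref{bound}.

\begin{corollary}[{\cite[Lemma~2.1]{Car}, \cite[Lemma~2.2]{CFS}}]
\label{integers}
For $d_1,\ldots,d_n,d,k,\ell$ as in Proposition~\ref{bound}, the minimum
\eqref{minimum} equals $(d_{k+1}-\ell)d_{k+2}\cdots d_n$.
\end{corollary}

\begin{proof}
Take $K=\mathbb{Q}$ and $A_i=\{1,\ldots,d_i\}$. Proposition~\ref{bound},
applied to the polynomials \eqref{box}, shows that every product in
\eqref{minimum} is at least the stated value. Equality holds for
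\eqref{extremal}.
\end{proof}

In particular, the induction of Section~\ref{bound-section} also proves
the bound of Alon and F\"uredi.

\end{document}
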